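\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rg}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\prox}{Prox}

\title{Nonmonotone forward-backward splitting for nonconvex control problems converges for almost every target, but not for all}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forward-backward splitting (FBS) with a nonmonotone linesearch is a standard solver for nonsmooth control problems governed by nonlinear PDEs. These problems are nonconvex. Unless a growth condition or a Kurdyka--{\L}ojasiewicz (KL) inequality is assumed, the existing theory gives only stationarity of weak accumulation points and the complexity $O(\varepsilon^{-2})$. We show that for almost every target no such assumption is needed. The problem then has finitely many stationary points, and the iterates converge from every starting point, for all safeguarded step-sizes. With a Tikhonov term, convergence is strong and R-linear, and $O(\log(1/\varepsilon))$ iterations suffice. Without it, convergence is weak and $O(1/\varepsilon)$ iterations suffice. Both bounds are mesh independent. The results cover semilinear elliptic and parabolic equations with box constraints and an $L^1$ cost, whose weight must obey an explicit bound if the Tikhonov term is absent. Exceptional targets exist: for the equation $-\kappa\Delta y+e^y=u$ with a smooth control bound, the iterates can spiral forever around a circle of local minimizers. Thus a box constraint can destroy the KL property of an analytic control problem.
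\end{abstract}

\section{Introduction}

The subject of this paper is the composite problem
\begin{equation}\label{eq:O}\tag{\textbf O}
\min_{u\in H}\ \Psi(u):=\F(u)+\Rg(u)
\end{equation}
in a real Hilbert space $H$, with $\F$ smooth but nonconvex and $\Rg$ convex but nonsmooth. The leading example is the control of a semilinear partial differential equation (PDE). There $\F$ measures the distance between the state and a target $d$, while $\Rg$ collects a Tikhonov term of weight $\sigma\ge0$, an $L^1$ term, and pointwise bounds. A widely used solver is forward-backward splitting (FBS), with Barzilai--Borwein (BB) trial steps \cite{BB} and the nonmonotone linesearch of Grippo, Lampariello and Lucidi \cite{GLL}; see \cite{HPZ,KM,KW,WNF}.

Azmi and Bernreuther \cite{AB} analysed this method in Hilbert spaces. Without convexity, they proved that weak accumulation points are stationary and that $O(\varepsilon^{-2})$ iterations bring the gradient mapping below $\varepsilon$. Their results on the whole sequence and their faster rates need convexity, at least near a solution, and their linear rate also needs quadratic growth. Their two model problems are nonconvex, and they observed a far better performance than the worst-case bound predicts. This leaves a basic question. Do the iterates converge on such problems, and how fast?

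The usual route to convergence without convexity is the Kurdyka--{\L}ojasiewicz (KL) inequality \cite{ABS,FGP}. For the max-type linesearch, the most recent results \cite{JW,QTPQ} concern Euclidean spaces. In Hilbert spaces an inequality of this type enters as a hypothesis, as in \cite{FGP,KKMTV}. It is known for analytic functionals with Fredholm Hessian \cite{Chill,Simon}, but this theory does not cover pointwise constraints; see the discussion of obstacle problems in \cite{CSV}. Discretized control problems are subanalytic and hence KL \cite{BDL}, but this gives no control of the exponent or the constants as the mesh is refined.

A second route is genericity. In finite dimensions, almost every perturbation makes the stationary points nondegenerate for smooth programs \cite{SR}, lower-$C^2$ functions \cite{DL}, and semialgebraic functions \cite{DIL}. For smooth Fredholm equations one has the Sard--Smale theorem \cite{FT,Smale}. It does not apply to the optimality systems considered here, which are not differentiable and, for $\sigma=0$, are set-valued. Generic properties of global minimizers of affine control problems were obtained in \cite{DW}. A local method, however, may approach any stationary point, so all of them must be controlled at once.

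\subsection*{Contribution}
We answer the question above as follows.
\begin{enumerate}
\item[(i)] For almost every target there are finitely many stationary points, and the duality gap of the linearized problem bounds the error on the whole feasible set (Theorem~\ref{thm:generic}). The exceptional set is null for every nondegenerate Gaussian measure. We need no analyticity, second-order condition, or assumption on the active set.
\item[(ii)] For these targets the method converges from every starting point. The convergence is strong and R-linear if $\sigma>0$. If $\sigma=0$ it is weak, with rate $O(1/k)$ for the reference values of the linesearch (Theorem~\ref{thm:conv}).
\item[(iii)] The complexity drops from $O(\varepsilon^{-2})$ to $O(\log(1/\varepsilon))$ and $O(1/\varepsilon)$, respectively. The constants depend neither on the starting point nor on the mesh (Theorem~\ref{thm:complexity}).
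\item[(iv)] The hypotheses hold for semilinear elliptic and parabolic problems, including those of \cite{AB} under the conditions of Theorem~\ref{thm:pde}. Singular controls are allowed.
\item[(v)] Some targets must be excluded. For the elliptic state equation of \cite{AB}, we construct smooth data for which the iterates accumulate on a whole circle. This happens for an open set of starting points and for all trial step-sizes (Theorem~\ref{thm:counter}).
\end{enumerate}
The proof of (i) combines Minty's parametrization of monotone graphs \cite{Minty}, a reduction to finitely many modes in the spirit of \cite{FT}, and the area formula. We group the iterations into blocks as in \cite{AB}. The spiral in (v) is modelled on the classical planar examples \cite{AMA,PdM}; the new point is that a box constraint can create it in an analytic problem.

\subsection*{Outline of the paper}
Section~\ref{sec:problem} states the assumptions and the algorithm. Section~\ref{sec:conv} contains the abstract theory. Section~\ref{sec:pde} applies it to control problems and gives the counterexample. One construction is deferred to Appendix~\ref{app}.

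\subsection*{Notation}
Inner products and norms of Hilbert spaces are written $(\cdot,\cdot)$ and $\|\cdot\|$. Weak convergence is denoted by $\wto$, and $\Rg^*$ is the convex conjugate of $\Rg$. The letters $c,C$ stand for positive constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. For $x\in\R^3\setminus\{0\}$ we put $\hat x=x/|x|$.

\section{Problem formulation and algorithm}\label{sec:problem}

Let $H$ and $Y$ be separable Hilbert spaces with $\dim Y=\infty$. Let $\D$ be a separable Banach space, continuously and densely embedded in $Y$. For a \emph{target} $d\in\D$ we consider \eqref{eq:O} with
\[
\Psi_d=\F_d+\Rg,\qquad \F_d(u)=\F_0(u)-(d,S(u)),
\]
where $\F_0$ and the \emph{state map} $S$ are defined on $U:=\operatorname{dom}\Rg$. For $\F_0=\frac12\|S(\cdot)\|^2$, the function $\F_d$ is the tracking term $\frac12\|S(\cdot)-d\|^2$ up to a constant. We write
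\[
\partial\Psi_d(u)=\nabla\F_d(u)+\partial\Rg(u),\qquad S_*(d)=\{u\in U:0\in\partial\Psi_d(u)\}.
\]
We measure stationarity by the \emph{gap}
\[
\Gamma_d(u):=\sup_{v\in U}\big\{(\nabla\F_d(u),u-v)+\Rg(u)-\Rg(v)\big\}.
\]

\begin{assumption}\label{ass}\leavevmode
\begin{description}
\item[A1:] $\Rg$ is proper and lower semicontinuous, $\Rg-\frac\sigma2\|\cdot\|^2$ is convex for some $\sigma\ge0$, and $U$ is closed and bounded.
\item[A2:] For each $d\in\D$ there are a constant $L$ and an $L$-Lipschitz map $\nabla\F_d:U\to H$ with
\[
|\F_d(v)-\F_d(u)-(\nabla\F_d(u),v-u)|\le\tfrac L2\|v-u\|^2\qquad(u,v\in U).
\]
\item[A3:] $S:U\to Y$ is injective and Lipschitz. If $u_k\wto u$ in $U$ and $d_k\to d$ in $\D$, then $S(u_k)\to S(u)$, $\F_0(u_k)\to\F_0(u)$ and $\nabla\F_{d_k}(u_k)\to\nabla\F_d(u)$.
\item[A4:] For each $M>0$ there are $c,C>0$ and a compact linear operator $K$ on $Y$ such that, for $\|d\|_\D\le M$, $u,v\in U$ and $z=S(v)-S(u)$,
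\[
\Psi_d(v)-\Psi_d(u)\ge c\big(\|z\|^2+\sigma\|v-u\|^2\big)-\|Kz\|^2-C\,\Gamma_d(u).
\]
\end{description}
\end{assumption}

Conditions A1--A3 are close to those of \cite{AB}. Condition A4 is a G{\aa}rding inequality. It allows nonconvexity of any size, provided that it is a compact perturbation. Throughout, we put
\[
\tau=2\ \text{ if }\sigma>0,\qquad \tau=1\ \text{ if }\sigma=0 .
\]

\begin{lemma}\label{lem:gap}
Let A1--A3 hold.
\begin{enumerate}
\item[(i)] $\Gamma_d(u)=\Rg(u)+\Rg^*(-\nabla\F_d(u))+(\nabla\F_d(u),u)\ge0$, with equality exactly on $S_*(d)$. This set is nonempty.
\item[(ii)] $\Gamma_d(u)$ is continuous in $d$. If $u_k\wto u$ and $d_k\to d$, then $\Gamma_d(u)\le\liminf_k\Gamma_{d_k}(u_k)$.
\item[(iii)] $\Gamma_d(u)\le C\|\xi\|^\tau$ for all $\xi\in\partial\Psi_d(u)$, where $C$ depends only on $\sigma$ and $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is the Fenchel--Young inequality, together with the fact that $\Psi_d$ has a minimizer on the weakly compact set $U$. For (ii), note that $\Rg^*$ is Lipschitz because $U$ is bounded, and use A3. For (iii), the expression under the supremum is at most $(\xi,u-v)-\frac\sigma2\|u-v\|^2$.
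\end{proof}

We study the method of \cite{AB} with arbitrary safeguarded trial steps. This includes all the BB rules considered there.

\begin{algo}\label{alg}
Fix $\delta\in(0,1)$, $\eta>1$, $m\in\mathbb N_0$, $0<\alpha_{\inf}\le\alpha_{\sup}$ and $u_0\in U$. For $k=0,1,\dots$:
\begin{enumerate}
\item Put $V_k=\max\{\Psi(u_i):\max(0,k-m)\le i\le k\}$ and choose any $\alpha_k\in[\alpha_{\inf},\alpha_{\sup}]$.
\item Multiply $\alpha_k$ by $\eta$ until $u_{k+1}=\prox_{\Rg/\alpha_k}\big(u_k-\alpha_k^{-1}\nabla\F(u_k)\big)$ satisfies
\[
\Psi(u_{k+1})\le V_k-\delta\alpha_k\|u_{k+1}-u_k\|^2 .
\]
\end{enumerate}
\end{algo}

The \emph{gradient mapping} at step $k$ is $\G_k=\alpha_k(u_k-u_{k+1})$. If a stationary point is reached, the sequence stays there. Put $s_k=\|u_{k+1}-u_k\|$, $p=m+1$, $W_j=V_{jp}$ and $\nu(0)=0$. For $j\ge1$ choose $\nu(j)$ with
\[
(j-1)p<\nu(j)\le jp,\qquad\Psi(u_{\nu(j)})=W_j,\qquad\text{and put}\quad r_j=s_{\nu(j)-1}.
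\]
The following facts are essentially contained in \cite{AB}.

\begin{lemma}\label{lem:iter}
Let A1 hold and let $\F$ have the properties in A2. Then the linesearch terminates with $\alpha_k\le\max\{\alpha_{\sup},\frac{\eta L}{2(1-\delta)}\}$. Moreover, with constants depending only on $L$ and the parameters of the algorithm:
\begin{description}
\item[L1:] $s_k\le\|\xi\|/\alpha_{\inf}$ for all $\xi\in\partial\Psi(u_k)$, and some $\xi_{k+1}\in\partial\Psi(u_{k+1})$ satisfies $\|\xi_{k+1}\|\le Cs_k$.
\item[L2:] $\{V_k\}_k$ is nonincreasing, $\Psi(u_k)\le W_{\lceil k/p\rceil}$, and $W_j\le W_{j-1}-cr_j^2$ for $j\ge1$.
\item[L3:] $s_k\le Cr_{\lfloor k/p\rfloor}$ for $k\ge p$.
\item[L4:] If $\F=\F_d$ and A3 holds, then $s_k\to0$, $\Gamma_d(u_k)\to0$, and all weak accumulation points of $\{u_k\}_k$ are stationary.
\end{description}
\end{lemma}
\begin{proof}
We have $\G_k-\nabla\F(u_k)\in\partial\Rg(u_{k+1})$. With A2 this gives $\Psi(u_{k+1})\le\Psi(u_k)-(\alpha_k-L/2)s_k^2$. So every $\alpha_k\ge L/(2(1-\delta))$ is accepted.

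Monotonicity of $\partial\Rg$ gives $\alpha_ks_k^2\le\|\xi\|s_k$ for $\xi\in\partial\Psi(u_k)$. Taking $\xi_{k+1}=\G_k+\nabla\F(u_{k+1})-\nabla\F(u_k)$ completes L1. In particular $s_{k+1}\le Cs_k$. Applying this at most $2p$ times gives L3.

For L2, note that $V_{k+1}\le\max\{V_k,\Psi(u_{k+1})\}=V_k$ and $W_j\le V_{\nu(j)-1}-\delta\alpha_{\inf}r_j^2$, where $\nu(j)-1\ge(j-1)p$. Finally, $\Psi_d$ is bounded below, so $r_j\to0$. Now L4 follows from L1, L3 and Lemma~\ref{lem:gap}.
\end{proof}

\section{Convergence and complexity analysis}\label{sec:conv}

Assumption~\ref{ass} is in force throughout this section.

\subsection{An error bound for almost every target}

\begin{definition}
A target $d$ is \emph{regular} if $S_*(d)$ is finite and there is a constant $C$ such that every $u\in U$ admits a point $\bar u\in S_*(d)$ with
\begin{equation}\label{eq:reg}
\|S(u)-S(\bar u)\|^2\le C\,\Gamma_d(u).
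\end{equation}
\end{definition}

Apply A4 to the pairs $(u,\bar u)$ and $(\bar u,u)$, and use $\Gamma_d(\bar u)=0$. The two inequalities bound $\Psi_d(u)-\Psi_d(\bar u)$ from both sides, and their sum bounds $\sigma\|u-\bar u\|^2$. Hence \eqref{eq:reg} improves to
\begin{equation}\label{eq:eb}
\|S(u)-S(\bar u)\|^2+\sigma\|u-\bar u\|^2+|\Psi_d(u)-\Psi_d(\bar u)|\le C\,\Gamma_d(u).
\end{equation}

\begin{theorem}[Almost every target is regular]\label{thm:generic}\leavevmode
\begin{enumerate}
\item[(i)] Let $\phi_1,\phi_2,\ldots\in\D$ be linearly independent with dense span in $Y$, and put $E_N=\operatorname{span}\{\phi_1,\dots,\phi_N\}$. For each $M>0$ there is $N_0$ such that, for all $N\ge N_0$ and $d_0\in\D$, Lebesgue-almost every $d\in d_0+E_N$ with $\|d\|_\D<M$ is regular.
\item[(ii)] The regular targets form an $F_\sigma$ subset of $\D$. It has full measure for every nondegenerate Gaussian measure on $\D$, and in particular it is dense.
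\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $P$ be the orthogonal projection of $Y$ onto $E=E_N$. Since $K$ is compact, $\|K(I-P)\|\to0$ as $N\to\infty$. So for all large $N$, A4 gives
\begin{equation}\label{eq:GP}
\Psi_d(v)-\Psi_d(u)\ge c\|z\|^2-\tfrac\rho2\|Pz\|^2-C\Gamma_d(u),\qquad z=S(v)-S(u),
\end{equation}
for $\|d\|_\D\le M$, with fixed constants $c,C,\rho>0$.

\emph{Step 1: a Lipschitz parametrization of all stationary points.} Put
\[
\Sigma=\{(u,d):d\in d_0+E,\ \|d\|_\D\le M,\ u\in S_*(d)\},\qquad\theta(u,d)=d-d_0+\rho PS(u)\in E .
\]
Let $(u_1,d_1),(u_2,d_2)\in\Sigma$ have images $\theta_1,\theta_2$, and let $z=S(u_2)-S(u_1)$. We add \eqref{eq:GP} for $(d_1,u_1,u_2)$ and for $(d_2,u_2,u_1)$. The left-hand sides sum to $(d_2-d_1,z)$, so
\[
(\theta_2-\theta_1,z)=(d_2-d_1,z)+\rho\|Pz\|^2\ge2c\|z\|^2 .
\]
Therefore
\begin{equation}\label{eq:lip}
\|S(u_2)-S(u_1)\|+\|d_2-d_1\|\le C\|\theta_2-\theta_1\| .
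\end{equation}
Since $S$ is injective, $\theta$ is a bijection from $\Sigma$ onto $\Theta:=\theta(\Sigma)$. By A3 and Lemma~\ref{lem:gap}(ii), $\Theta$ is compact. By \eqref{eq:lip}, the map $T:\theta(u,d)\mapsto d-d_0$ is Lipschitz on $\Theta$. We extend it to a Lipschitz map $T:E\to E$.

\emph{Step 2: removing a null set.} Let $Z$ be the set of points at which $T$ is not differentiable or has a singular derivative. Lipschitz maps of $E$ preserve null sets, so $T(Z)$ is null by Rademacher's theorem and the area formula \cite[Chapter 3]{EG}. Fix $d\in d_0+E$ with $\|d\|_\D<M$ and $d-d_0\notin T(Z)$. Put $\Theta_d=\Theta\cap T^{-1}(d-d_0)$. Every $\bar\theta\in\Theta_d$ has a neighbourhood on which
\[
\|T(\theta)-T(\bar\theta)\|\ge c\|\theta-\bar\theta\| .
\]
So the compact set $\Theta_d$ is finite, and hence $S_*(d)$ is finite. On the part of $\Theta$ outside these neighbourhoods, $\|T(\theta)-(d-d_0)\|$ has a positive lower bound. Thus $\dist(\theta,\Theta_d)\le C\|T(\theta)-(d-d_0)\|$ on all of $\Theta$. By \eqref{eq:lip}, each $(\tilde u,\tilde d)\in\Sigma$ admits $\bar u\in S_*(d)$ with
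\begin{equation}\label{eq:calm}
\|S(\tilde u)-S(\bar u)\|\le C\|\tilde d-d\| .
\end{equation}

\emph{Step 3: a point with small gap is close to a stationary point for a nearby target.} Given $u\in U$, let $\tilde u$ minimize
\[
v\mapsto\Psi_d(v)+\tfrac\rho2\|P(S(v)-S(u))\|^2
\]
over $U$. Put $\tilde z=S(\tilde u)-S(u)$ and $\tilde d=d-\rho P\tilde z$. The minimal value is at most $\Psi_d(u)$, so \eqref{eq:GP} gives
\begin{equation}\label{eq:ztilde}
\|\tilde z\|^2\le C\Gamma_d(u).
\end{equation}
Expanding the square in the minimality of $\tilde u$ gives, for all $v\in U$,
\[
\Psi_{\tilde d}(v)-\Psi_{\tilde d}(\tilde u)\ge-\tfrac\rho2\|P(S(v)-S(\tilde u))\|^2\ge-C\|v-\tilde u\|^2 .
\]
Replace $v$ by $\tilde u+t(v-\tilde u)$, divide by $t$ and let $t\downarrow0$. By A2 and the convexity of $\Rg$ we get $\Gamma_{\tilde d}(\tilde u)=0$.

The norms of $\D$ and $Y$ are equivalent on $E$. So by \eqref{eq:ztilde} there is $\gamma>0$ such that $\Gamma_d(u)\le\gamma$ implies $\|\tilde d\|_\D\le M$, that is, $(\tilde u,\tilde d)\in\Sigma$. In this case \eqref{eq:calm} and \eqref{eq:ztilde} give \eqref{eq:reg}. If $\Gamma_d(u)>\gamma$, then \eqref{eq:reg} holds because $S(U)$ is bounded.

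(ii) Let $\mathcal A_j$ be the set of targets $d$ for which there are $v_1,\dots,v_j\in U$ with
\[
\min_i\|S(u)-S(v_i)\|^2\le j\,\Gamma_d(u)\qquad\text{for all }u\in U .
\]
It is closed, by the weak compactness of $U$, A3 and Lemma~\ref{lem:gap}(ii). Every regular target lies in some $\mathcal A_j$.

Conversely, let $d\in\mathcal A_j$. Then $S_*(d)\subset\{v_1,\dots,v_j\}$. Suppose that $v_i$ is not stationary. Then $\Gamma_d$ has a positive lower bound on $\{u:\|S(u)-S(v_i)\|^2\le j\Gamma_d(u)\}$. Indeed, otherwise a sequence in this set would have gaps tending to zero and would converge weakly to $v_i$, contradicting Lemma~\ref{lem:gap}(ii). On this set \eqref{eq:reg} therefore holds with any stationary $\bar u$. So $d$ is regular, and the regular targets form the set $\bigcup_j\mathcal A_j$.

A nondegenerate Gaussian measure on $\D$ is the law of a series $d_0+\sum_j\zeta_j\phi_j$. Here the $\zeta_j$ are independent standard normal variables, and the $\phi_j$ are linearly independent with dense span \cite[Section 3.5]{Bog}. Condition on $(\zeta_j)_{j>N_0}$. By (i) and Fubini's theorem, the irregular targets of norm less than $M$ form a null set. Now let $M\to\infty$.
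\end{proof}

\subsection{Convergence of the whole sequence}

\begin{theorem}[Global convergence]\label{thm:conv}
Let $d$ be regular, and let $\{u_k\}_k$ be generated by Algorithm~\ref{alg} for $\Psi_d$ from any $u_0\in U$. Then there is $\bar u\in S_*(d)$ with the following properties.
\begin{enumerate}
\item[(i)] $u_k\wto\bar u$, $S(u_k)\to S(\bar u)$ and $\Psi_d(u_k)\to\Psi_d(\bar u)$.
\item[(ii)] If $\sigma>0$, then $\|u_k-\bar u\|^2+|\Psi_d(u_k)-\Psi_d(\bar u)|=O(\gamma^k)$, with $\gamma\in(0,1)$ independent of $u_0$.
\item[(iii)] If $\sigma=0$, then $0\le V_k-\Psi_d(\bar u)=O(1/k)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By L4 and \eqref{eq:reg}, the states $S(u_k)$ approach the finite set $S(S_*(d))$, and their increments tend to zero. So they converge to one point $S(\bar u)$. Since $S$ is injective, $\bar u$ is the only weak accumulation point. It is also the point that appears in \eqref{eq:eb} for $u=u_k$ and large $k$. This proves (i).

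By L2, $\mathcal E_j:=W_j-\Psi_d(\bar u)$ decreases to zero. For large $j$, \eqref{eq:eb}, Lemma~\ref{lem:gap}(iii), L1 and L2 give
\[
\mathcal E_j\le C\Gamma_d(u_{\nu(j)})\le Cr_j^\tau\le C(\mathcal E_{j-1}-\mathcal E_j)^{\tau/2},
\]
with constants independent of $u_0$.

If $\tau=2$, then $\mathcal E_j$ decays geometrically. So do $r_j$ by L2, $s_k$ by L3, and $\Gamma_d(u_{k+1})\le Cs_k^2$. Now (ii) follows from \eqref{eq:eb}.

If $\tau=1$, we may assume that $\mathcal E_j>0$ for all $j$. Then $\mathcal E_j^{-1}-\mathcal E_{j-1}^{-1}$ is at least $1/\mathcal E_0$ when $\mathcal E_j\le\mathcal E_{j-1}/2$, and at least $1/(2C^2)$ otherwise. Hence $\mathcal E_j=O(1/j)$, and (iii) follows because $V_k\le W_{\lfloor k/p\rfloor}$.
\end{proof}

\subsection{Complexity and mesh independence}

A sequence may linger near one stationary point before it converges to another. The next result counts all iterations, including those of such transients. It also allows $\F_d$ to be replaced by a discretization.

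\begin{theorem}[Complexity]\label{thm:complexity}
Let $d$ be regular. Let $\F^h$ be functions with the properties in A2, with $L$ independent of $h$, and put
\[
\epsilon_h=\sup_{u\in U}\|\nabla\F^h(u)-\nabla\F_d(u)\| .
\]
Apply Algorithm~\ref{alg} to $\Psi^h=\F^h+\Rg$. Then, for all $\varepsilon\in(0,1]$ with $\varepsilon\ge\epsilon_h$,
\[
\#\{k:\|\G_k\|>\varepsilon\}\le\begin{cases}C\,(1+\log(1/\varepsilon))&\text{if }\sigma>0,\\ C/\varepsilon&\text{if }\sigma=0.\end{cases}
\]
The constant $C$ is independent of $h$, $\varepsilon$, $u_0$ and the trial step-sizes. In particular, the bound holds for $\F^h=\F_d$ and all $\varepsilon\in(0,1]$.
\end{theorem}
\begin{proof}
By L3, $\|\G_k\|>\varepsilon$ implies $k<p$ or $r_{\lfloor k/p\rfloor}>c\varepsilon$. So it suffices to count the indices $j$ with $r_j>c\varepsilon$. For $c\varepsilon\le r\le\operatorname{diam}U$ put
\[
I_r=\{j\ge1:r/2<r_j\le r\}.
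\]
Let $j\in I_r$ and $u=u_{\nu(j)}$. By L1 and $\epsilon_h\le Cr$, the set $\partial\Psi_d(u)$ has an element of norm at most $Cr$. Hence $\Gamma_d(u)\le Cr^\tau$. Let $\bar u$ be as in \eqref{eq:eb}. Then $\|u-\bar u\|\le Cr^{\tau-1}$; for $\tau=1$ this is just the boundedness of $U$. The function $\F^h-\F_d$ is $\epsilon_h$-Lipschitz on $U$, so
\[
|W_j-\Psi^h(\bar u)|\le|\Psi_d(u)-\Psi_d(\bar u)|+\epsilon_h\|u-\bar u\|\le Cr^\tau .
\]
Thus the values $W_j$, $j\in I_r$, lie in $\#S_*(d)$ intervals of length $Cr^\tau$. By L2, any two of them differ by at least $cr^2$. Consequently $\#I_r\le Cr^{\tau-2}$. Summing over the levels $r=2^{-i}\operatorname{diam}U\ge c\varepsilon$ proves the claim.
\end{proof}

Each iteration uses a bounded number of function evaluations, so the same bounds hold for the evaluations needed to reach $\|\G_k\|\le\varepsilon$. When the state equation is discretized by finite elements, $\epsilon_h$ is the error of the discrete adjoint state. The theorem is then a mesh-independence statement in the spirit of \cite{ABPR}, valid down to the discretization error.

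\section{Application to PDE-constrained optimization}\label{sec:pde}

\subsection{Elliptic and parabolic model problems}

Let $\Omega\subset\R^n$ be a bounded Lipschitz domain and let $\kappa>0$. We treat two cases together.
\begin{itemize}
\item \emph{Elliptic case:} $Q=\Omega$, $\Lop=-\kappa\Delta$ and $r>n/2$.
\item \emph{Parabolic case:} $Q=(0,T)\times\Omega$, $\Lop=\partial_t-\kappa\Delta$ and $r>1+n/2$, with an initial condition $y(0)=y_0\in L^\infty(\Omega)$.
\end{itemize}
In both cases $2\le r<\infty$, $H=Y=L^2(Q)$ and $\D=L^r(Q)$. For elliptic problems with $n\le3$ one may take $r=2$. The problem is
\begin{equation}\label{eq:C}\tag{\textbf C}
\begin{aligned}
&\min\ \tfrac12\|y-d\|^2+\tfrac\sigma2\|u\|^2+\lambda\|u\|_{L^1(Q)}\\
&\text{subject to}\quad\Lop y+f(y)=u\ \text{ in }Q,\qquad y|_{\partial\Omega}=0,\qquad u_a\le u\le u_b .
\end{aligned}
\end{equation}
Here $\sigma,\lambda\ge0$, $u_a\le u_b$ belong to $L^\infty(Q)$, and $f\in C^2(\R)$ satisfies $f'\ge0$. The function $\Rg$ consists of the two control costs and the indicator function of the box $U$.

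We use the following standard facts \cite{GT,LSU,Tro}. Each $u\in U$ has a unique bounded weak solution $y=S(u)$, and $|y|\le M_y$ for a constant $M_y$ independent of $u$. The adjoint equation
\[
\Lop^*q+f'(y)q=d-y,
\]
with zero boundary and terminal values, has a unique solution $q=q_d(u)$. It is bounded in a H\"older space on $\overline Q$, uniformly for $u\in U$ and $\|d\|_\D\le M$. We put
\[
M_f=\max_{|s|\le M_y}|f''(s)| .
\]

\begin{theorem}\label{thm:pde}
Suppose that $\sigma>0$ or $\lambda M_f<1$. Then \eqref{eq:C} satisfies Assumption~\ref{ass}, so Theorems~\ref{thm:generic}--\ref{thm:complexity} apply. If $\sigma=0$ and $d$ is regular, the iterates also converge strongly in $L^2$ on the set $\{|q_d(\bar u)|\ne\lambda\}$.
\end{theorem}

\begin{proof}
Condition A1 is clear. Let $\mathcal W$ be $H_0^1(\Omega)$ in the elliptic case and $L^2(0,T;H_0^1(\Omega))\cap H^1(0,T;H^{-1}(\Omega))$ in the parabolic case. It is compactly embedded in $L^2(Q)$. Fix $u,v\in U$, and put $y=S(u)$, $z=S(v)-y$ and $q=q_d(u)$.

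\emph{Step 1: A2 and A3.} The function $z$ solves
\begin{equation}\label{eq:z}
\Lop z+az=v-u,\qquad a=\int_0^1f'(y+sz)\,ds\in[0,C],
\end{equation}
with zero boundary and initial values. Hence $S$ is injective, $\|z\|_{\mathcal W}\le C\|v-u\|$, and $\kappa\|\nabla z\|^2\le(v-u,z)$. By the compact embedding, the last two estimates show that $S$ is weak-to-strong continuous. Subtracting adjoint equations gives
\[
\|q_{d'}(v)-q_d(u)\|\le C(\|d'-d\|+\|z\|).
\]
Put $\zeta=f(y+z)-f(y)-f'(y)z$, so that $|\zeta|\le\frac12M_fz^2$. Testing $\Lop z+f'(y)z=v-u-\zeta$ with $q$ yields
\begin{equation}\label{eq:expand}
\F_d(v)-\F_d(u)=-(q,v-u)+\tfrac12\|z\|^2+(q,\zeta).
\end{equation}
This proves A2 and A3, with $\nabla\F_d(u)=-q$.

\emph{Step 2: an exact expansion.} Define $D_q(w)=\Rg(w)+\Rg^*(q)-(q,w)\ge0$. Then $D_q(u)=\Gamma_d(u)$, and \eqref{eq:expand} becomes
\begin{equation}\label{eq:identity}
\Psi_d(v)-\Psi_d(u)=D_q(v)-D_q(u)+\tfrac12\|z\|^2+(q,\zeta).
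\end{equation}
With $X=D_q(u)+D_q(v)$ we obtain
\begin{equation}\label{eq:lower}
\Psi_d(v)-\Psi_d(u)+2\Gamma_d(u)\ge X+\tfrac12\int_Q(1-M_f|q|)z^2 .
\end{equation}
Since $D_q$ is $\sigma$-strongly convex with minimum zero, $X\ge\frac\sigma4\|v-u\|^2$.

\emph{Step 3: a cutoff.} Let $\|d\|_\D\le M$. We claim that there is a smooth function $\chi$ with values in $[0,1]$ such that
\begin{equation}\label{eq:cutoff}
\|\chi\|_{C^2}\le C,\qquad\|\chi(v-u)\|^2\le CX,\qquad1-M_f|q|\ge2c_0-C\chi ,
\end{equation}
where $c_0,C>0$ do not depend on $u$, $v$ or $d$. If $\sigma>0$, take $\chi=1$.

If $\sigma=0$, choose $\gamma>0$ with $2c_0:=1-(\lambda+2\gamma)M_f>0$. The uniform H\"older bound on $q$ provides a cutoff with uniformly bounded $C^2$ norm that equals $1$ on $\{|q|\ge\lambda+2\gamma\}$ and vanishes on $Q\setminus O$, where $O=\{|q|>\lambda+\gamma\}$. The third inequality in \eqref{eq:cutoff} follows. At a point of $O$, the function $w\mapsto\lambda|w|-qw$ is monotone with slopes of modulus at least $\gamma$. So on $[u_a,u_b]$ it exceeds its minimum by at least $\gamma$ times the distance to the minimizer. Hence $X\ge\gamma\int_O|v-u|$. Since $v-u$ is bounded, the second inequality follows too.

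\emph{Step 4: A4.} By \eqref{eq:z},
\[
\Lop(\chi z)=\chi(v-u-az)+(\partial_t\chi+\kappa\Delta\chi)z-2\kappa\operatorname{div}(z\nabla\chi),
\]
where $\partial_t\chi$ is absent in the elliptic case. The energy estimate and \eqref{eq:cutoff} give $\|\chi z\|_{\mathcal W}\le C(\|z\|+\sqrt X)$. For any $\epsilon>0$ there is an orthogonal projection $P$ of finite rank in $L^2(Q)$ with $\|(I-P)w\|\le\epsilon\|w\|_{\mathcal W}$ for all $w\in\mathcal W$. Therefore
\[
\int_Q\chi z^2=(Pz,\chi z)+(z,(I-P)\chi z)\le\|Pz\|\,\|z\|+C\epsilon\|z\|\big(\|z\|+\sqrt X\big).
\]
For small $\epsilon$, \eqref{eq:cutoff} and Young's inequality show that the right-hand side of \eqref{eq:lower} is at least
\[
\tfrac12X+\tfrac{c_0}2\|z\|^2-C\|Pz\|^2 .
\]
This is A4.

\emph{Step 5: the last assertion.} Put $\bar q=q_d(\bar u)$. By \eqref{eq:identity} and Theorem~\ref{thm:conv}(i), $D_{\bar q}(u_k)\to0$. As in Step 3, $D_{\bar q}(u_k)$ is at least $\gamma$ times the $L^1$ norm of $u_k-\bar u$ on $\{||\bar q|-\lambda|\ge\gamma\}$, for every $\gamma>0$. The iterates are bounded in $L^\infty$, so the claim follows.
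\end{proof}

\begin{remark}
The elliptic model problem of \cite{AB} has $f(y)=e^y$ and $\sigma>0$, so it is covered without restriction. The parabolic one has $f(y)=y^3$ and $\sigma=0$. Their experiment uses $\lambda=10^{-2}$ and $|u|\le100$. The maximum principle gives $M_y=\max\{\|y_0\|_\infty,100^{1/3}\}$, so $\lambda M_f<1$ whenever $\|y_0\|_\infty\le16$. For $\lambda=0$ the hypothesis of Theorem~\ref{thm:pde} always holds.
\end{remark}

\subsection{A problem on which the algorithm does not converge}

From now on $\Omega$ is the unit ball of $\R^3$ and $\omega=\{\frac12<|x|<\frac34\}$. Controls belong to $H=L^2(\omega)$ and are extended by zero. We consider
\begin{equation}\label{eq:E}\tag{\textbf E}
\begin{aligned}
&\min\ J(u):=\tfrac12\|y-d\|_{L^2(\Omega)}^2+\tfrac12\|u\|^2\\
&\text{subject to}\quad-\kappa\Delta y+e^y=u\ \text{ in }\Omega,\qquad y|_{\partial\Omega}=0,\qquad u_a\le u\le u_b\ \text{ in }\omega .
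\end{aligned}
\end{equation}
This is \eqref{eq:C} with $\sigma=1$, $\lambda=0$, and both bounds equal to zero outside $\omega$. The functional $J$ is smooth on $H$. Its gradient is $\nabla J(u)=u-q(u)$, where $q(u)$ is the restriction of the adjoint state to $\omega$.

\begin{theorem}[Nonconvergence]\label{thm:counter}
There are $\kappa>0$, $d\in C_c^\infty(\Omega)$, a constant $u_a$, a function $u_b\in C^\infty(\overline\omega)$, and a simple closed curve $\mathcal C$ of local minimizers of \eqref{eq:E} with the following property. For any parameters of Algorithm~\ref{alg} there is a nonempty, relatively open subset of $U$ such that, for every $u_0$ in this subset and all trial step-sizes, the set of strong accumulation points of $\{u_k\}_k$ is $\mathcal C$. In particular, the sequence does not converge, even weakly.
\end{theorem}

We start from a rotationally symmetric problem whose local minimizers include a sphere. Each of these minimizers touches a radial upper bound at a single point. We then lower the bound slightly, so that the cost on the sphere acquires a spiral valley. The first step is the following lemma, which is proved in Appendix~\ref{app}. Put $r_0=\frac58$.

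\begin{lemma}\label{lem:sphere}
There are $\kappa>0$, a radial $d\in C_c^\infty(\Omega)$, a bounded linear map $g:H\to\R^3$, functions $w_e\in C^2(\overline\omega)$ for $e\in\Sph$, and a quadratic polynomial $\varphi$ such that:
\begin{enumerate}
\item[(a)] $w_{Oe}(Ox)=w_e(x)$ for all $O\in\mathrm O(3)$, $g(w_e)=e$, and $\nabla J(w_e)=0$;
\item[(b)] $J''(w_e)(v,v)\ge c\|v\|^2$ whenever $g(v)\in\R e$;
\item[(c)] $\varphi(|x|)-w_e(x)\asymp|x-r_0e|^2$ for $x\in\omega$.
\end{enumerate}
\end{lemma}

We subtract a constant from $J$ so that $J(w_e)=0$, and take $\Psi=J$ on $U$. Let $\mathcal M=\{w_e:e\in\Sph\}$, and let $\mathcal N=\{u\in H:\dist(u,\mathcal M)\le\rho_0\}$ with $\rho_0$ small. On $\mathcal N$ define
\[
\pi(u)=g(u)/|g(u)|,\qquad\rho(u)=\|u-w_{\pi(u)}\| .
\]
The set $\mathcal N$ is weakly closed. The map $\pi$ is Lipschitz and weakly sequentially continuous, and $\rho(u)\le C\dist(u,\mathcal M)$. Since $g(u-w_e)\in\R e$ for $e=\pi(u)$, Taylor's theorem and (b) give
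\begin{equation}\label{eq:MB}
J(u)\asymp\rho(u)^2,\qquad\|\nabla J(u)\|\le C\rho(u),\qquad(\nabla J(u),u-w_{\pi(u)})\ge c\rho(u)^2
\end{equation}
on $\mathcal N$. By elliptic regularity, $q(u)\in C^1(\overline\omega)$, and $q$ is Lipschitz from $\mathcal N$ to $L^\infty(\omega)$. Moreover, $q(w_e)=w_e$.

We now define the bounds. Let $t=t(e)$ be the third component of $e\in\Sph$, and let $\vartheta$ be its longitude. For $0<t\le\frac12$ put
\[
\Phi=t^{-1}+t^{-1/2}\sin(t^{-1}-\vartheta),\qquad\psi=\epsilon\,\chi(t)\exp(-\Phi),
\]
and put $\psi=0$ elsewhere. Here $\chi$ is a smooth cutoff with $\chi=1$ for $t\le\frac14$ and $\chi=0$ for $t\ge\frac12$, and $\epsilon>0$ is small. Then $\psi\in C^\infty(\Sph)$, and $\psi$ decays faster than any power of $t$ as $t\downarrow0$. The first and second derivatives of $\Phi$ are $O(t^{-5})$. Also
\[
(-t^2\partial_t+\partial_\vartheta)\Phi=1+\tfrac12t^{1/2}\sin(t^{-1}-\vartheta)\ge\tfrac12,
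\]
so $|\nabla\Phi|\ge c$. We set
\[
u_b(x)=\varphi(|x|)-\psi(\hat x)^2,
\]
and we choose the constant $u_a$ below $u_b$ and below $q(u)$ for all $u\in\mathcal N$.

The Lipschitz constant of $\psi$ is $O(\epsilon)$, and $|\hat x-e|\le2|x-r_0e|$ on $\omega$. So for small $\epsilon$, Lemma~\ref{lem:sphere}(c) gives
\begin{equation}\label{eq:contact}
\tfrac12\psi(e)^2-C|x-r_0e|^2\le w_e(x)-u_b(x)\le2\psi(e)^2-c|x-r_0e|^2 .
\end{equation}
Thus $w_e$ violates the bound by an amount of order $\psi(e)^2$ on a ball whose radius is of order $\psi(e)$. Integrating, we obtain
\begin{equation}\label{eq:violation}
\|(w_e-u_b)_+\|\asymp\psi(e)^{7/2}.
\end{equation}
In particular, $\mathcal C:=\{w_e:t(e)=0\}$ lies in $U$. By \eqref{eq:MB} it consists of local minimizers.

\begin{lemma}\label{lem:landscape}
There are $\Lambda>0$ and $t_0\in(0,\frac18]$ such that the following holds for $u\in U\cap\mathcal N$ and $e=\pi(u)$.
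\begin{enumerate}
\item[(i)] $\rho(u)\ge c\psi(e)^{7/2}$.
\item[(ii)] If $\rho(u)\ge\Lambda\psi(e)^{7/2}$, then $\|\xi\|\ge c\rho(u)$ for all $\xi\in\partial\Psi(u)$.
\item[(iii)] If $0<t(e)\le t_0$, then $u$ is not stationary.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from $u\le u_b$ and \eqref{eq:violation}.

(ii) The function $w=\min\{w_e,u_b\}$ belongs to $U$, and $\beta:=\|w-w_e\|\le C\psi(e)^{7/2}$. Since $\xi-\nabla J(u)$ is normal to $U$ at $u$, \eqref{eq:MB} gives
\[
\|\xi\|(\rho(u)+\beta)\ge(\xi,u-w)\ge(\nabla J(u),u-w)\ge c\rho(u)^2-C\rho(u)\beta .
\]
This proves (ii) for large $\Lambda$.

(iii) Suppose that $u$ is stationary. By (i) and (ii), $0<\rho(u)\le\Lambda\psi(e)^{7/2}$. We have $u=\min\{q(u),u_b\}$, so $u$ is Lipschitz. The multiplier
\[
\mu:=-\nabla J(u)=(q(u)-u_b)_+
\]
is not zero, by \eqref{eq:MB}. Since $\|q(u)-w_e\|_\infty\le C\rho(u)$, \eqref{eq:contact} shows that $\mu(x)>0$ implies $|\hat x-e|\le C\psi(e)$.

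Choose a unit vector $n$ with $n\times e=\nabla\Phi(e)/|\nabla\Phi(e)|$. Let $\mathcal X=(n\times x)\cdot\nabla$ be the generator of the rotations about $n$. The functional $J$ is invariant under rotations, so $(\nabla J(u),\mathcal Xu)=0$. On the open set $\{\mu>0\}$ we have $u=u_b$, and hence $\mathcal Xu=2\psi^2\mathcal X\Phi$, evaluated at $\hat x$. Consequently
\[
\int_\omega\mu(x)\,\psi(\hat x)^2\,\mathcal X\Phi(\hat x)\,dx=0 .
\]
On the other hand, if $t_0$ is small, then on $\{\mu>0\}$ we have $\psi(\hat x)>0$ and
\[
\mathcal X\Phi(\hat x)\ge|\nabla\Phi(e)|-Ct(e)^{-5}\psi(e)>0 .
\]
So the integral is positive, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Enlarge $\Lambda$ so that it exceeds the upper constant in \eqref{eq:violation}. We start from any $u_0\in U$ with
\[
\|u_0-w_e\|<\Lambda\psi(e)^{7/2}\qquad\text{for some $e$ with }0<t(e)<t_1 .
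\]
These points form a relatively open set that contains $\min\{w_e,u_b\}$. The number $t_1$ is chosen small, depending on the parameters of the algorithm. The constants below do not depend on $t_1$. We write $e_k=\pi(u_k)$, $\psi_k=\psi(e_k)$ and $t_k=t(e_k)$.

We repeatedly use one observation. Since $\psi$ is Lipschitz,
\begin{equation}\label{eq:slow}
|e'-e''|\le C\psi(e')^{7/2}\ \text{ and }\ \psi(e')\text{ small}\quad\Longrightarrow\quad\tfrac12\psi(e')\le\psi(e'')\le2\psi(e') .
\end{equation}
For the starting point this shows that $\psi_0$ is positive and small, and that $W_0=\Psi(u_0)\le C\psi_0^7$.

\emph{Step 1: the iterates stay in $\mathcal N$.} If $u_k\in\mathcal N$, then L1 with $\xi=\nabla J(u_k)$ and \eqref{eq:MB} give
\[
s_k\le C\rho(u_k)\le C\sqrt{\Psi(u_k)}\le C\sqrt{W_0}.
\]
Hence $u_{k+1}\in\mathcal N$. By L2 and Lemma~\ref{lem:landscape}(i),
\begin{equation}\label{eq:basic}
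c\psi_k^7\le\Psi(u_k)\le W_{\lceil k/p\rceil},\qquad|e_{k+1}-e_k|\le C\sqrt{W_{\lceil k/p\rceil}} .
\end{equation}
In particular, all $\psi_k$ are small.

\emph{Step 2: the position controls the cost.} We claim that
\begin{equation}\label{eq:tight}
W_{\lceil k/p\rceil}\le C\psi_k^7\qquad\text{for all }k .
\end{equation}
Call an index $i$ \emph{tight} if $i=0$ or $\rho(u_{\nu(i)})<\Lambda\psi_{\nu(i)}^{7/2}$. For tight $i$ we have $W_i\le C\psi_{\nu(i)}^7$. If $i$ is not tight, then Lemma~\ref{lem:landscape}(ii), L1 and \eqref{eq:MB} give $r_i^2\ge cW_i$. By L2, this implies $W_i\le\gamma W_{i-1}$ with a fixed $\gamma<1$.

Let $j=\lceil k/p\rceil$, and let $i$ be the last tight index with $i\le j$. By \eqref{eq:basic},
\[
|e_k-e_{\nu(i)}|\le Cp\sum_{l=i}^j\sqrt{W_l}\le C\sqrt{W_i}\le C\psi_{\nu(i)}^{7/2}.
\]
By \eqref{eq:slow}, $\psi_k\ge\frac12\psi_{\nu(i)}$. So $W_j\le W_i\le C\psi_k^7$, which proves \eqref{eq:tight}. Together with \eqref{eq:basic} we obtain
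\begin{equation}\label{eq:qm}
\psi_l\le C\psi_k\quad\text{for }l\ge k,\qquad|e_{k+1}-e_k|\le C\psi_k^{7/2}.
\end{equation}

\emph{Step 3: the iterates approach $\mathcal C$.} By \eqref{eq:slow} and \eqref{eq:qm}, $\psi_{k+1}\ge\frac12\psi_k$. Hence $\psi_k>0$ and $t_k>0$ for all $k$. On the band $t_0/2\le t\le t_0$, the function $\psi$ has a positive lower bound. For small $t_1$, \eqref{eq:qm} shows that $\{e_k\}_k$ can neither enter this band nor jump over it. So $0<t_k<t_0/2$.

All weak accumulation points are stationary by L4. Lemma~\ref{lem:landscape}(iii) therefore forces $t_k\to0$. By \eqref{eq:MB}, \eqref{eq:basic} and \eqref{eq:tight}, $u_k-w_{e_k}\to0$.

\emph{Step 4: the longitude is unbounded.} By \eqref{eq:qm}, the increments of $t_k^{-1}$ tend to zero. We can also choose the longitudes $\vartheta_k\in\R$ of $e_k$ so that their increments tend to zero. Suppose that $\{\vartheta_k\}_k$ is bounded. Then the phase $t_k^{-1}-\vartheta_k$ tends to infinity with vanishing increments. Let $k_N\le l_N$ be the first indices at which it exceeds $(2N+\frac12)\pi$ and $(2N+\frac32)\pi$, respectively. As $N\to\infty$, the sine of the phase tends to $1$ along $k_N$ and to $-1$ along $l_N$, while $t_{l_N}^{-1}-t_{k_N}^{-1}$ stays bounded. Therefore
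\[
\Phi(e_{l_N})-\Phi(e_{k_N})=-(2+o(1))\,t_{k_N}^{-1/2}\to-\infty .
\]
This means $\psi_{l_N}/\psi_{k_N}\to\infty$, which contradicts \eqref{eq:qm}.

So $\{\vartheta_k\}_k$ is unbounded and its increments vanish. Every point of the equator is then an accumulation point of $\{e_k\}_k$. Step 3 completes the proof.
\end{proof}

\begin{remark}
The objective of \eqref{eq:E} is not a KL function. Otherwise the precompact sequence generated with $m=0$ would converge, by \cite{FGP}. The failure is caused by the constraint. Indeed, $J$ is analytic and its Hessian is a compact perturbation of the identity, so without bounds the {\L}ojasiewicz--Simon inequality holds for every target \cite{Chill,Simon}. It is also an infinite-dimensional effect. After a finite element discretization, the feasible set is a polytope and the problem is KL \cite{BDL}.
\end{remark}

\section*{Conclusion}

For almost every target, nonmonotone FBS has on the nonconvex problems \eqref{eq:C} the convergence properties known from convex problems. The whole sequence converges, and the complexity is $O(\log(1/\varepsilon))$ with a Tikhonov term and $O(1/\varepsilon)$ without it, independently of the mesh. The restriction to almost every target is necessary, and the KL inequality cannot be taken for granted under box constraints.

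Some questions remain open. Our constants depend on the target and are not quantified, and the limit need not be a local minimizer. For $\sigma=0$ we needed $\lambda M_f<1$. The bound $u_b$ in Theorem~\ref{thm:counter} is smooth but not analytic, and we do not know whether the iterates can fail to converge when all data are analytic.

\appendix
\section{Appendix: proof of Lemma~\ref{lem:sphere}}\label{app}

\emph{Step 1: coordinates.} For $v\in H$, let $z\in H^1_0(\Omega)$ solve $-\Delta z=v$. This function is harmonic for $|x|<\frac12$. Put
\[
z_0=z(0),\qquad g=\nabla z(0),\qquad A=\nabla^2z(0).
\]
The matrix $A$ is symmetric and trace-free. For $|x|<|x'|$, the Green function of $\Omega$ is
\[
G(x,x')=\frac1{4\pi}\sum_{l\ge0}|x|^l\big(|x'|^{-l-1}-|x'|^l\big)P_l(\hat x\cdot\hat x'),
\]
with the Legendre polynomials $P_l$. Let $H_l\subset H$ consist of the functions $(|x|^{-l-1}-|x|^l)Y(\hat x)$, where $Y$ is a spherical harmonic of degree $l$. These spaces are mutually orthogonal. The expansion shows that $z_0$, $g$ and $A$ are linear coordinates on $H_0$, $H_1$ and $H_2$, respectively, and that each vanishes on the orthogonal complement of its space. Since $\mathrm O(3)$ acts irreducibly on each $H_l$,
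\[
\tfrac12\|v\|^2=c_0z_0^2+c_1|g|^2+c_2|A|^2+\tfrac12\|v_\perp\|^2
\]
with constants $c_i>0$. Here $v_\perp$ is the component of $v$ orthogonal to $H_0\oplus H_1\oplus H_2$.

The element of $H_1$ with $g=e$ is
\[
w_e^1(x)=c\,(|x|^{-2}-|x|)\,(e\cdot\hat x),\qquad c>0 .
\]
It satisfies $w_e^1(|x|e)-w_e^1(x)\asymp|\hat x-e|^2$ on $\omega$. The same estimate holds for every $w$ that is close to $w^1_e$ in $C^2(\overline\omega)$ and invariant under the stabilizer of $e$ in $\mathrm O(3)$. Indeed, $w-w_e^1$ has small second derivatives, and its tangential gradient vanishes on the axis. For such a $w$, let $\varphi(r)$ be the first-order Taylor polynomial of $r\mapsto w(re)$ at $r_0$, plus a large multiple of $(r-r_0)^2$. Then $\varphi(r)-w(re)\asymp(r-r_0)^2$, and (c) follows. So it suffices to construct $w_e$, up to a positive factor, close to $w_e^1$ in $C^2(\overline\omega)$.

\emph{Step 2: a limit problem.} Let $\mathcal P=m_0+m_1\Delta+m_2\Delta^2$ and
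\[
J_0(v)=\tfrac12\|v\|^2+(\mathcal Pe^z)(0)+\ell z_0 ,
\]
with real parameters $m_0,m_1,m_2,\ell$. Since $z$ is harmonic near the origin,
\[
(\mathcal Pe^z)(0)=e^{z_0}\Big[m_0+m_1|g|^2+m_2\big(|g|^4+4\,g\cdot Ag+2|A|^2\big)\Big].
\]
Put $B(g)=g\otimes g-\frac13|g|^2I$. Then $g\cdot Ag=A:B(g)$ and $|B(g)|^2=\frac23|g|^4$. Choose $m_2>0$ small and set
\[
\beta=\frac{2m_2}{c_2+2m_2},\qquad\gamma=m_2\big(1-\tfrac43\beta\big)>0,\qquad m_1=-c_1-2\gamma .
\]
Completing the squares, we find on the hyperplane $z_0=0$ that
\[
J_0=m_0-\gamma+\tfrac12\|v_\perp\|^2+(c_2+2m_2)|A+\beta B(g)|^2+\gamma(|g|^2-1)^2 .
\]
The minimizers on this hyperplane are the functions $w_e^0$ with coordinates $v_\perp=0$, $g=e$ and $A=-\beta B(e)$. They differ from $w_e^1$ by $O(m_2)$ in $C^2(\overline\omega)$. The Hessian at $w_e^0$ is coercive on $\{v:z_0(v)=0,\ g(v)\in\R e\}$.

The parameter $m_0$ enters $J_0$ only through the term $m_0e^{z_0}$. So for large $m_0$ the Hessian is coercive on
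\[
N_e:=\{v:g(v)\in\R e\}.
\]
Finally, choose $\ell$ so that $\partial_{z_0}J_0(w_e^0)=0$. By symmetry this choice does not depend on $e$. Then $\nabla J_0(w_e^0)=0$.

\emph{Step 3: approximation.} Let $\varrho$ be a radial mollifier supported in $\{|x|<\epsilon\}$, with $\epsilon<\frac14$. For $\kappa\in(0,\infty]$, let $y\in H^1_0(\Omega)$ solve $-\Delta y+\kappa^{-1}e^y=v$, and put
\[
J_{\epsilon,\kappa}(v)=\tfrac12\|v\|^2+(\mathcal P\varrho,e^y)+\ell(\varrho,y)+\tfrac12\kappa^{-2}\|y\|^2 .
\]
This functional is $\mathrm O(3)$-invariant. We take two successive limits.

First let $\kappa=\infty$, so that $y=z$. The Green function is smooth on $\{|x|\le\frac14\}\times\overline\omega$. Hence, as $\epsilon\to0$, $J_{\epsilon,\infty}\to J_0$ in $C^2$ on bounded subsets of $H$. Moreover, $\nabla J_{\epsilon,\infty}(v)-v$ converges in $C^2(\overline\omega)$, uniformly for bounded $v$.

Next fix $\epsilon$. By the implicit function theorem, $y\in H^2(\Omega)\subset C^{0,1/2}(\overline\Omega)$ depends smoothly on $(\kappa^{-1},v)$ near $\kappa^{-1}=0$, and so does $J_{\epsilon,\kappa}(v)$. The function $\nabla J_{\epsilon,\kappa}(v)-v$ is the restriction to $\omega$ of the solution $\tilde q\in H^1_0(\Omega)$ of
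\[
-\Delta\tilde q+\kappa^{-1}e^y\tilde q=e^y\mathcal P\varrho+\ell\varrho+\kappa^{-2}y .
\]
By Schauder estimates, it depends continuously on $(\kappa^{-1},v)$ in $C^2(\overline\omega)$.

Fix $e$, and let $H_e$ be the space of controls that are invariant under the stabilizer of $e$. Then $w_e^0\in H_e\subset N_e$, so $w_e^0$ is a nondegenerate critical point of $J_0$ on $H_e$. Choose $\epsilon$ small and then $\kappa$ large. By the implicit function theorem, $J_{\epsilon,\kappa}$ has a nearby critical point $\tilde w_e$ on $H_e$. Its gradient at $\tilde w_e$ lies in $H_e$ by symmetry, so $\tilde w_e$ is critical on all of $H$. The Hessian remains coercive on $N_e$. Since $\tilde w_e=-(\nabla J_{\epsilon,\kappa}(\tilde w_e)-\tilde w_e)$, the function $\tilde w_e$ is close to $w_e^0$ in $C^2(\overline\omega)$. In particular, $g(\tilde w_e)$ is a positive multiple of $e$. We define $\tilde w_e$ for the other directions by rotation.

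\emph{Step 4: back to the tracking problem.} On the support of $\varrho$ we have $e^y=\kappa\Delta y$. Hence $(\mathcal P\varrho,e^y)=\kappa(\Delta\mathcal P\varrho,y)$. Put
\[
u=\kappa v,\qquad d=-\kappa^2\big(\kappa\Delta\mathcal P\varrho+\ell\varrho\big)\in C_c^\infty(\Omega).
\]
Then $d$ is radial, $-\kappa\Delta y+e^y=u$, and $J(u)=\kappa^2J_{\epsilon,\kappa}(v)+\frac12\|d\|^2$. The functions $w_e=\kappa\tilde w_e$ satisfy (a)--(c), once $g$ is multiplied by a positive constant. \qed

\end{document}
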